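\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fL}{\mathfrak L}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\hh}{\widehat{\mathfrak h}}
\newcommand{\lh}{\widehat{\mathfrak l}}
\newcommand{\D}{\Delta}
\newcommand{\hD}{\widehat\Delta}
\newcommand{\hQ}{\widehat Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\m}{\mathsf m}
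\newcommand{\vp}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Weight modules over affine superalgebras]{Modules with a finite-dimensional weight space over affine Lie superalgebras and their quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an irreducible weight module over an untwisted affine Kac--Moody Lie superalgebra has a nonzero finite-dimensional weight space if and only if it is a Harish-Chandra module or the irreducible quotient of a generalized imaginary Verma module induced from one. At nonzero central charge the same holds for quantum affine algebras and for $U_q\widehat{\fsl}(m|n)$, $m\ne n$. We also prove that every irreducible weight module over an affine Lie superalgebra or a quantum affine superalgebra, of any untwisted type, is dense or parabolically induced.
\end{abstract}
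\maketitle

\section{Introduction}

Parabolic induction is the main source of irreducible weight modules over an affine Lie superalgebra $\gh$. Levi factors containing the Heisenberg subalgebra give the generalized imaginary Verma modules. These were studied by Calixto and Futorny \cite{CF} and, together with their deformations in type $A$, by Bezerra, Calixto, Futorny and Kashuba \cite{BCFK}; see \cite{BBFK, FHW} for the even case. Such modules have infinite-dimensional weight spaces, and some of them have nonzero finite-dimensional ones as well. They therefore lie outside the theory of \emph{Harish-Chandra modules}, that is, weight modules all of whose multiplicities are finite. In this paper we address the converse problem of deciding which irreducible modules are reached by induction.

Let $Q$ be the root lattice of the underlying finite-dimensional superalgebra $\g$. A homomorphism $\vp:Q\to\Z$ defines a parabolic subalgebra of $\gh$ whose Levi factor $\lh_\vp$ contains the Heisenberg subalgebra. For an irreducible weight $\lh_\vp$-module $N$, let $L_\vp(N)$ be the irreducible quotient of the induced module. We allow $\vp=0$, in which case $L_\vp(N)=N$.

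\begin{thm}\label{thm-1}
An irreducible weight $\gh$-module $V$ has a nonzero finite-dimensional weight space if and only if $V\cong L_\vp(N)$ for some $\vp$ and some irreducible Harish-Chandra $\lh_\vp$-module $N$.

If the central charge is nonzero, one can take for $N$ the sum of all finite-dimensional weight spaces of $V$. This $N$ is the irreducible quotient of a module parabolically induced from an irreducible Harish-Chandra module over a finite-dimensional Levi subalgebra of $\lh_\vp$.
\end{thm}

Thus imaginary induction is the only way in which finite and infinite multiplicities can coexist. At nonzero central charge the classification is reduced to finite-dimensional Lie superalgebras, for which see \cite{Fe, Ma, DMP}. Earlier classification results in general rank assume that \emph{all} multiplicities are finite: see \cite{FT, DG} for Lie algebras and \cite{EF, CFR, Yo} for superalgebras. Modules with one finite-dimensional weight space were treated for $A_1^{(1)}$ in \cite{F1}, and the general case is raised in \cite{EF}. The analogous problem for the Virasoro algebra was solved in \cite{MZ}.

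The second theorem has no finiteness hypothesis. A weight module is \emph{dense} if its support is a whole coset of the affine root lattice.

\begin{thm}\label{thm-2}
Let $U$ be $U(\gh)$ or the quantum affine superalgebra $U_q(\gh)$, where $q$ is not a root of unity. Every irreducible weight $U$-module is either dense or parabolically induced.
\end{thm}

This is the super and quantum form of Futorny's conjecture \cite[Conjecture 8.1]{F2} on affine Lie algebras. See \cite{F1, Bu1, Bu2} for the types $A_1^{(1)}$, $A_2^{(2)}$ and $A_n^{(1)}$ with $n\le4$, and \cite{FT, DG} for Harish-Chandra modules. Lie algebras are allowed in our statements, but the point of Theorem \ref{thm-2} is that it survives both isotropic roots and quantization. It covers the orthosymplectic and exceptional quantum superalgebras, since its proof needs no Drinfeld realization.

When Drinfeld generators are available, Theorem \ref{thm-1} can be quantized as well. The quantum Levi and parabolic subalgebras $\cL_q\subset\cP_q$ are defined in Subsection \ref{ss-drinfeld}.

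\begin{thm}\label{thm-3}
Let $\g$ be a simple Lie algebra or $\fsl(m,n)$ with $m\neq n$, and let $q$ be transcendental. Let $V$ be an irreducible weight $U_q(\gh)$-module on which $q^c$ acts by a scalar $C$ that is not a root of unity. Then $V$ has a nonzero finite-dimensional weight space if and only if it is the irreducible quotient of $U_q(\gh)\otimes_{\cP_q}N$ for some $\cP_q$ and some irreducible Harish-Chandra $\cL_q$-module $N$. If $\g$ is a Lie algebra, this also holds for $C=1$.
\end{thm}

We use no $\mathbb A$-forms, so the modules need not have a classical limit. From \cite{Fe, F1} we take the dichotomy between injective and locally nilpotent root vectors. The further ingredient is that the factors of each PBW monomial may be ordered independently of all other monomials. This forces a strong convexity property on the support of an irreducible module (Lemma \ref{lem-adm}), which is insensitive to parity. Results of Kharchenko \cite{Kh} and Heckenberger \cite{H1, H2} carry it over to $U_q(\gh)$.

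We do not treat twisted types. Theorem \ref{thm-3} is not proved here for quantum superalgebras outside type $A$, nor for quantum superalgebras at $C=1$.

\section{Preliminaries}

\subsection{Affine Kac--Moody Lie superalgebras}
Let $\g$ be a finite-dimensional complex simple Lie algebra, or one of $\gl(m,n)$ with $m+n\geq3$, $\fsl(m,n)$ with $m\ne n$, $\osp(m,2n)$, $D(2,1;a)$, $F(4)$, $G(3)$. In particular, type $A(n-1,n-1)$ is represented by $\gl(n,n)$. Fix a Cartan subalgebra $\h$ and a nondegenerate even invariant form $(\cdot|\cdot)$. Let $\D$ be the root system and $Q=\Z\D$. Choose root vectors $x_\alpha$, and write $y_n=y\otimes t^n$ in
\[
\gh=\g\otimes\C[t^{\pm1}]\oplus\C c\oplus\C d,\qquad [x_m,y_n]=[x,y]_{m+n}+m\delta_{m,-n}(x|y)c .
\]
The root system $\hD$ of $\gh$ with respect to $\hh=\h\oplus\C c\oplus\C d$ consists of the real roots $\alpha+n\delta$, $\alpha\in\D$, and the imaginary roots $n\delta$, $n\ne0$. Put $\hQ=Q\oplus\Z\delta$. For $\mu\in\R\hQ$ write $\mu=\bar\mu+(\deg\mu)\delta$ with $\bar\mu\in\R Q$. Linear functions on $Q$ are extended by zero on $\delta$.

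For $\vp:Q\to\Z$, let $\g=\n^-_\vp\oplus\fl_\vp\oplus\n_\vp^+$ be the decomposition by the sign of $\vp$, and put
\[
\lh_\vp=\fl_\vp\otimes\C[t^{\pm1}]\oplus\C c\oplus\C d,\qquad \cP_\vp=\lh_\vp\oplus\n_\vp^+\otimes\C[t^{\pm1}].
\]
Let $\D_\vp$ and $\hD_\vp$ be the root systems of $\fl_\vp$ and $\lh_\vp$, and let $Q_\vp=\Z\D_\vp$. Let $\D'$ be the set of non-isotropic $\alpha\in\D$ with $\alpha/2\notin\D$. The lattice $Q'_\vp$ spanned by the non-isotropic roots in $\D_\vp$ has a basis contained in $\D'$.

The group $Q_\vp/Q'_\vp$ is a product of cyclic groups, one for each irreducible component of $\D_\vp$. By the lists in \cite{Ka}, the nontrivial factors are of two kinds.
\begin{itemize}
\item \emph{$\Z$-components}, of type $\gl(m,n)$ with $m,n\ge1$, or $\osp(2,2n)$. The factor is $\Z$, and we call the projection to it the \emph{charge}. The isotropic roots of the component have charge $\pm1$. If $\beta$ is one of them and $\alpha\in\D_\vp$ is even, then $\beta+\alpha$ and $\beta-\alpha$ are not both roots.
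\item \emph{$\Z_2$-components}, of type $\osp(2m,2n)$ with $m\ge2$, $D(2,1;a)$ or $F(4)$. The factor has order two and is generated by any isotropic root. Each isotropic root of the component is non-orthogonal to some non-isotropic one, and conversely.
\end{itemize}

\subsection{Weight modules}
Throughout, $V$ is an irreducible weight module and $\m(\mu)=\dim V_\mu$. Its support $\supp V$ lies in a single $\hQ$-coset $\Lambda$. We choose an origin in $\Lambda$ in order to evaluate linear functions on it. The spaces $V[\mu]=\bigoplus_nV_{\mu+n\delta}$ are the \emph{lines} of $V$. A line is \emph{full}, \emph{bounded above}, or a \emph{half-line} if the set $\{n\mid V_{\mu+n\delta}\ne0\}$ is, respectively, all of $\Z$, bounded above, or of the form $n_0\pm\Z_{\ge0}$.

If $\psi:\hQ\to\Z$ is bounded above on $\supp V$, the \emph{$\psi$-top} of $V$ is the sum of the weight spaces on which $\psi$ is maximal. It is an irreducible module over the part of the algebra of $\psi$-degree zero, and it is killed by the part of positive degree. The module $V$ is the unique irreducible quotient of the module induced from its top. We call $V$ \emph{parabolically induced} if some $\psi\ne0$ is bounded above on $\supp V$. If $\psi(\delta)\neq0$, the Levi factor is finite-dimensional. If $\psi=\vp$ vanishes on $\delta$ and $N$ is the top, then $V$ is the irreducible quotient $L_\vp(N)$ of the generalized imaginary Verma module $U(\gh)\otimes_{U(\cP_\vp)}N$.

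\subsection{Three basic properties}
Fix a basis of each root space of $\gh$, using the $x_{\alpha,n}$ for the real roots, and call its elements \emph{letters}. The PBW filtration gives the following.

\smallskip
\noindent\textbf{(P)} \emph{The weights of the letters lie in $\hD$, and there are finitely many letters of each weight. For every finite multiset of letters, choose arbitrarily an order in which to multiply its elements. The resulting products span $U$ as a right module over its Cartan part.}

\smallskip
The next two properties are standard facts on $\fsl_2$, $\osp(1,2)$ and $\gl(1,1)$.

\smallskip
\noindent\textbf{(R1)} \emph{Let $\beta\in\D'+\Z\delta$, with coroot $\beta^\vee$. There are $e_\beta,f_\beta\in U$ of weights $\pm\beta$, each acting on $V$ injectively or locally nilpotently. If both are locally nilpotent, then $V$ is a direct sum of finite-dimensional modules over them, whose weights form unbroken multiplicity-free strings symmetric under $\mu\mapsto\mu-\mu(\beta^\vee)\beta$. If $0\neq v\in V_\mu$ and $e_\beta v=0$, then $e_\beta^jf_\beta^jv\ne0$ unless $\mu(\beta^\vee)\in\{0,\dots,j-1\}$.}

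\smallskip
\noindent\textbf{(R2)} \emph{Let $\beta\in\D$ be isotropic. There are $e_\beta,f_\beta\in U$ of weights $\pm\beta$ such that $e_\beta f_\beta+f_\beta e_\beta$ acts on each line $V[\mu]$ by a scalar $\kappa_\beta(\mu)$. If $\gamma\in\D$ and $(\gamma|\beta)\ne0$, then $\kappa_\beta(\mu)$ and $\kappa_\beta(\mu+\gamma)$ are not both zero.}

\smallskip
For $U(\gh)$, property (R1) holds for all non-isotropic real roots. In the setting of (R1), define $\ell_\beta:\Lambda\to\Z$ as follows: $\ell_\beta=1$ if $f_\beta$ is injective, $\ell_\beta=-1$ if only $e_\beta$ is injective, and $\ell_\beta(\mu)=\mu(\beta^\vee)$ otherwise. This is an affine function, constant on lines and nondecreasing along $\beta$. It satisfies
\begin{equation}\label{eq-mono}
\m(\mu+\beta)\le\m(\mu)\ \text{ if }\ell_\beta(\mu)\ge0,\qquad \m(\mu+\beta)\ge\m(\mu)\ \text{ if }\ell_\beta(\mu)<0 .
\end{equation}
In the setting of (R2) we have
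\begin{equation}\label{eq-odd}
\m(\mu)\le\m(\mu+\beta)+\m(\mu-\beta)\quad\text{if }\kappa_\beta(\mu)\ne0 .
\end{equation}

\begin{lem}\label{lem-inj}
In the setting of {\rm(R1)}, suppose that $\m(\lambda)<\infty$ and that $V_{\lambda+k\beta}\ne0$ for all $k\geq 0$. Then $e_\beta$ is injective.
\end{lem}
\begin{proof}
Otherwise, for infinitely many $k$ there is a nonzero $v_k\in V_{\lambda+k\beta}$ killed by $e_\beta$. For large $k$ we have $e_\beta^kf_\beta^kv_k\ne0$, while $e_\beta^kf_\beta^jv_j=0$ for $j<k$. So infinitely many of the vectors $f_\beta^kv_k\in V_\lambda$ are linearly independent.
\end{proof}

\section{Induced $\gh$-modules}

Subsections \ref{ss-conv} and \ref{ss-lines} use only (P), (R1) and (R2). They will therefore apply to $U_q(\gh)$ without change.

\subsection{Convexity of the support}\label{ss-conv}

\begin{lem}\label{lem-adm}
Let $\nu,\mu\in\supp V$. There are $\beta_1,\dots,\beta_p\in\hD$ with sum $\mu-\nu$ such that
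\[
\nu+\sum_{i\in J}\beta_i\in\supp V\quad\text{for every }J\subseteq\{1,\dots,p\}.
\]
\end{lem}
\begin{proof}
Take $0\ne v\in V_\nu$. Suppose that a multiset of letters has a sub-multiset of weight $\gamma$ with $\nu+\gamma\notin\supp V$. Order it so that this sub-multiset acts first. Then its product kills $v$. Since $0\ne V_\mu\subset Uv$, property (P) shows that some multiset of weight $\mu-\nu$ has no such sub-multiset.
\end{proof}

We call $(\beta_i)$ an \emph{admissible family from $\nu$ to $\mu$}. If $\nu$ and $\mu$ are weights of the $\vp$-top, then all $\beta_i$ lie in $\hD_\vp$, because the numbers $\vp(\beta_i)$ are nonpositive and have sum zero. Hence the support of the $\vp$-top $N$ lies in one coset $\Lambda_N$ of $Q_\vp\oplus\Z\delta$. We call $N$ \emph{wide} if no nonzero linear function on $\R Q_\vp$ is bounded above on $\supp N$.

\begin{lem}\label{lem-wide}
\begin{enumerate}
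\item Let $N$ be the $\vp$-top, and let $\psi$ be a real linear function on $\R\hD_\vp$ that is bounded above on $\supp N$. Then there is an integral linear function, bounded above on $\supp N$, which has the same sign as $\psi$ on each root in $\hD_\vp$.
\item For some $\vp:Q\to\Z$, the $\vp$-top of $V$ exists and is wide.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The positive values of $\psi$ on $\hD_\vp$ are bounded away from zero. Choose $\nu\in\supp N$ with $\psi(\nu)$ close enough to the supremum. By Lemma \ref{lem-adm}, every element of $\supp N-\nu$ is a sum of roots on which $\psi\le0$. The signs of $\psi$ on $\hD_\vp$ are determined by finitely many rational linear equations and strict inequalities. Any integral solution of this system has the required properties.

(2) Among the $\vp$ that are bounded above on $\supp V$, choose one with $\D_\vp$ minimal. Suppose its top $N$ is not wide. By (1), some $\vp':Q\to\Z$ that is nonzero on $\D_\vp$ attains its maximum on $\supp N$, say at $\nu$. If $\beta\in\hD$ and $\nu+\beta\in\supp V$, then either $\vp(\beta)<0$ or $\vp(\beta)=0\ge\vp'(\beta)$. By Lemma \ref{lem-adm}, $k\vp+\vp'$ is bounded above on $\supp V$ for large $k$. But $\D_{k\vp+\vp'}\subsetneq\D_\vp$ for large $k$, a contradiction.
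\end{proof}

\begin{lem}\label{lem-conv}
Let $N$ be the $\vp$-top, and fix a norm on $\R Q$. There is a constant $R$ such that, for every $x$ in the convex hull of $\supp N$, some $\eta\in\supp N$ satisfies $|\bar\eta-\bar x|\le R$ and $\deg\eta\ge\deg x$.
\end{lem}
\begin{proof}
By Carath\'eodory's theorem, $x$ is a convex combination of boundedly many weights. By induction on their number, it suffices to treat $x=\nu+s(\mu-\nu)$ with $\nu,\mu\in\supp N$ and $0\le s\le1$. Take an admissible family from $\nu$ to $\mu$.

For $\alpha\in\D_\vp$, let $n_1\ge\dots\ge n_k$ be the degrees of the members of the family lying in $\alpha+\Z\delta$. The function $j\mapsto n_1+\dots+n_j$ is concave. Hence it is at least $s(n_1+\dots+n_k)$ for $j=\lfloor sk\rfloor$ or for $j=\lceil sk\rceil$. Select these $j$ members. Do this for each $\alpha$, and also select all positive imaginary members. Adding the selected roots to $\nu$ gives $\eta$.
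\end{proof}

\subsection{Lines of a wide top}\label{ss-lines}

\begin{lem}\label{lem-nonzero}
If the $\vp$-top $N$ is wide, then $V[\nu]\ne0$ for all $\nu\in\Lambda_N$.
\end{lem}
\begin{proof}
Suppose that $V[\nu_0]=0$. Let $\alpha_1,\dots,\alpha_r\in\D'$ be a basis of $Q'_\vp$. We claim that $\nu_0+Q'_\vp$ contains arbitrarily large cubes of zero lines with edges along $\alpha_1,\dots,\alpha_r$.

Assume inductively that we have such a cube, of side $2k$, along $\alpha_1,\dots,\alpha_{j-1}$. The function $\ell_{\alpha_j}$ is affine. So there is a subcube of side $k$, with a vertex at the center, on which either $\ell_{\alpha_j}\ge0$ everywhere or $\ell_{\alpha_j}<0$ everywhere. By \eqref{eq-mono}, its translates by $\Z_{\ge0}\alpha_j$, respectively by $\Z_{\le0}\alpha_j$, consist of zero lines. This proves the claim.

Now let $\nu\in\supp N$. The charge of a $\Z$-component is unbounded in both directions on $\supp N$. By Lemma \ref{lem-adm}, we can add to $\nu$ a root of this component, of either prescribed charge $\pm1$, and stay in $\supp N$.

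Similarly, every $\Z_2$-component contains a root $\gamma$ with $V[\nu+\gamma]\ne0$. If $\gamma$ is not isotropic, choose an isotropic $\beta$ with $(\gamma|\beta)\neq0$ in the component. By (R2) and \eqref{eq-odd}, one of the lines $V[\nu\pm\beta]$, $V[\nu+\gamma\pm\beta]$ is nonzero.

Thus we can change the class of a nonzero line by any generator of any cyclic factor of $Q_\vp/Q'_\vp$, moving a bounded distance and keeping the line nonzero. Since $N$ is wide, the convex hull of $\supp N$ projects onto a whole translate of $\R Q_\vp$. By Lemma \ref{lem-conv}, there is a nonzero line within distance $R$ of the center of any of our cubes. Boundedly many moves bring it into the coset $\nu_0+Q'_\vp$. If the cube is large, the resulting line lies in it, a contradiction.
\end{proof}

\begin{lem}\label{lem-half}
Let $\alpha\in\D'$. Suppose that the lines $V[\nu]$ and $V[\nu\pm\alpha]$ are nonzero and that $V[\nu]$ is not full. Then all three are half-lines with the same direction.
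\end{lem}
\begin{proof}
Put $A_i=\{k\mid V_{\nu+i\alpha+k\delta}\ne0\}$. By \eqref{eq-mono}, if $\ell_{\alpha+n\delta}(\nu)\ge0$, then $A_1-n\subseteq A_0$. If $\ell_{\alpha+n\delta}(\nu)<0$, then $A_{-1}+n\subseteq A_0\subseteq A_1-n$. Since $A_{\pm1}\ne\emptyset$ and $A_0\ne\Z$, neither alternative holds for all $n$. So there are $n$ and $n'=n\pm1$ with
\[
A_1-n\subseteq A_0\subseteq A_1-n'.
\]
Thus $A_1$ is a nonempty proper subset of $\Z$ that is stable under a unit shift. It is therefore a half-line, and $A_0$ is a half-line with the same direction. Now replace $\alpha$ by $-\alpha$.
\end{proof}

\begin{prop}\label{prop-bounded}
Suppose that the $\vp$-top $N$ is wide and that one of its lines is bounded above or below.
\begin{enumerate}
\item Some $\psi:\hQ\to\Z$ with $\psi(\delta)\ne0$ is bounded above on $\supp N$.
\item If $N$ has a nonzero finite-dimensional weight space, then all its weight spaces are finite-dimensional.
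\end{enumerate}
\end{prop}
\begin{proof}
(1) By symmetry we may assume that the line is bounded above. By Lemmas \ref{lem-nonzero} and \ref{lem-half}, if one line in a coset $B\subset\Lambda_N$ of $Q'_\vp+\Z\delta$ is bounded above, then all lines in $B$ are. Let $B$ be such a coset and let $\beta\in\D_\vp$ be isotropic. We show that $B-\beta$ has the same property.

If $\beta$ lies in a $\Z_2$-component, choose $\nu\in B-\beta$ with $\kappa_\beta(\nu)\ne0$. Both $\nu\pm\beta$ lie in $B$, so \eqref{eq-odd} shows that $V[\nu]$ is bounded above.

If $\beta$ lies in a $\Z$-component, fix $\mu\in\supp N\cap(B+\beta)$. Let $\nu$ range over the weights of a fixed line in $B-\beta$. An admissible family from $\nu$ to $\mu$ contains a root $\gamma$ with the same charge as $\beta$. Then $\nu+\gamma$ and $\mu-\gamma$ both lie in $\supp N\cap B$, and only finitely many lines can occur for them. Hence
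\[
\deg\nu+\deg\mu=\deg(\nu+\gamma)+\deg(\mu-\gamma)
\]
is bounded above.

It follows that all lines of $N$ are bounded above. By Lemma \ref{lem-conv}, the convex hull of $\supp N$ is a proper subset of the affine span of $\Lambda_N$. So some nonzero $\psi$ on $\R\hD_\vp$ is bounded above on it. Since $N$ is wide, $\psi(\delta)\ne0$. By Lemma \ref{lem-wide}(1) we may take $\psi$ integral.

(2) Let $V_\lambda\subset N$ be nonzero and finite-dimensional. Take $0\ne v\in V_\lambda$ and $\mu\in\supp N$, and apply (P) to the multisets of weight $\mu-\lambda$. Those containing a letter with $\vp>0$ can be ordered so as to kill $v$. The others have all their letters of weights in $\hD_\vp$. Among these, we can likewise discard the multisets whose letters with $\psi>0$ have too large a total $\psi$-degree.

Since $\psi(\delta)\ne0$, the remaining multisets involve only finitely many distinct letters. By Dickson's lemma, only finitely many of them are minimal under inclusion. Let $u_1,\dots,u_k$ be their products. Every remaining multiset is the union of a minimal one and a multiset of weight zero, and we let the latter act first. Then $V_\mu=\sum_iu_iV_\lambda$.
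\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2} for $U(\gh)$]
If $V$ is not parabolically induced, then $V$ is a wide top for $\vp=0$, by Lemma \ref{lem-wide}(1). By Lemma \ref{lem-nonzero}, all its lines are nonzero. Since $\D'\ne\emptyset$, Lemma \ref{lem-half} shows that each line is full or a half-line. Proposition \ref{prop-bounded}(1) excludes half-lines.
\end{proof}

\subsection{Nonzero central charge}\label{ss-nonzero}
In this subsection $c$ acts on $V$ by a nonzero scalar. The space $\bigoplus_{n\neq0}\h\otimes t^n$ has a homogeneous basis $a_s,b_s$, with $\deg a_s=-\deg b_s>0$, which acts on $V$ with $[a_s,b_{s'}]=\delta_{s,s'}$. Let $\cH$ be the graded Weyl algebra on these generators. Part (1) of the next lemma is essentially known, cf.\ \cite{F1, BBFK}.

\begin{lem}\label{lem-heis}
\begin{enumerate}
\item A graded $\cH$-module $Y$ with $0<\dim Y_0<\infty$ contains a nonzero homogeneous vector killed by all $a_s$ or by all $b_s$.
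\item If $0<\m(\lambda)<\infty$, then $V[\lambda]$ is bounded above or below.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $v\in Y_0$ be a common eigenvector of the operators $b_sa_s$, with eigenvalues $k_s$. On the $k_s$-eigenspace of $b_sa_s$, all powers of $b_s$ are injective unless $k_s\in\Z_{<0}$, and all powers of $a_s$ are injective unless $k_s\in\Z_{\ge0}$. Fix $s_0$ with $\deg a_{s_0}=1$. By symmetry we may assume that $k_{s_0}\notin\Z_{<0}$.

Consider the monomials $u$ in the $a_s$, $s\ne s_0$, with $uv\ne0$. The vectors $b_{s_0}^{\deg u}uv\in Y_0$ are nonzero and have distinct systems of eigenvalues. So there are only finitely many such $u$. In particular $k_s\in\Z_{\ge0}$ for $s\neq s_0$. The same argument, applied to $b_s^ja_{s_0}^{j\deg a_s}v$ for one such $s$, shows that $a_{s_0}$ is nilpotent on $v$. Thus $\C[a]v$ is finite-dimensional, and a vector of maximal degree in it is killed by all $a_s$.

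(2) Put $Y=V[\lambda]$, graded so that $Y_0=V_\lambda$. By (1) and symmetry, we may assume that a weight vector $w\ne0$ is killed by all $a_s$.

We claim that $V$ is a torsion $\C[a]$-module. For fixed $\alpha_1,\dots,\alpha_p\in\D$, the span of the vectors $x_{\alpha_1,n_1}\cdots x_{\alpha_p,n_p}w$ is a quotient of $\C[t_1^{\pm1},\dots,t_p^{\pm1}]$, on which each $a_s$ acts as multiplication by a polynomial. There are infinitely many $a_s$, so this span is torsion. Torsion vectors form an $\cH$-submodule, since $fy=0$ implies $f^2b_sy=0$ for $f\in\C[a]$. These spans generate $V$ over $\cH$, which proves the claim.

Let $Y'$ be the sum of all graded $\cH$-submodules of $Y$ that are bounded above. A nonzero vector of degree $D\ge0$ killed by all $a_s$ generates a Fock module, whose dimension in degree $0$ is at least the number of partitions of $D$. Hence such $D$ are bounded, and so $Y'$ is bounded above.

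The module $Y/Y'$ has no nonzero vector killed by all $a_s$, by the maximality of $Y'$. It has none killed by all $b_s$, since such a vector generates a free $\C[a]$-module. By (1), $(Y/Y')_0=0$. Suppose that $0\ne y\in Y/Y'$ has degree $D>0$. Then $b_{s_0}^Dy=0$. So $b_{s_0}$ is locally nilpotent on $\cH y$, and consequently $a_{s_0}$ is injective on $\cH y$. It follows that $\cH y$ vanishes in degrees $\le0$. A vector of minimal degree in it is killed by all $b_s$, a contradiction. Thus $Y$ is bounded above.
\end{proof}

\begin{lem}\label{lem-deep}
Let $N$ be the $\vp$-top of $V$. If $\lambda\in\supp V\setminus\supp N$, then $V[\lambda]$ is bounded neither above nor below.
\end{lem}
\begin{proof}
By Lemma \ref{lem-adm}, there is $\gamma\in\D$ with $\vp(\gamma)>0$ and $V[\lambda+\gamma]\ne0$. Let $j\ge1$ be maximal with $V[\lambda+j\gamma]\ne0$, and take a nonzero $w\in V_\mu$ in that line. It is killed by all elements whose weight lies in $\gamma+\Z\delta$.

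Suppose that $\gamma$ is not isotropic. The numbers $\mu((\gamma+n\delta)^\vee)$, $n\in\Z$, are distinct because $c\neq0$. By (R1), $f_{\gamma+n\delta}^jw\ne0$ for all but finitely many $n$.

Suppose that $\gamma$ is isotropic, and normalize $(x_\gamma|x_{-\gamma})=1$. Put $h=[x_\gamma,x_{-\gamma}]$. The elements $h_r$ commute with each other and with all $x_{\pm\gamma,n}$. Therefore
\begin{equation}\label{eq-det}
x_{\gamma,n+j}\cdots x_{\gamma,n+1}\,x_{-\gamma,-n-1}\cdots x_{-\gamma,-n-j}\,w
=\det\big(h_{i-l}+\delta_{i,l}(n+i)c\big)_{i,l=1}^j\,w .
\end{equation}
The right-hand side is a polynomial in $n$ with leading coefficient $c^jw\neq0$. So $x_{-\gamma,-n-1}\cdots x_{-\gamma,-n-j}w\ne0$ for all but finitely many $n$.

In both cases we obtain nonzero vectors in $V[\lambda]$ whose degrees are unbounded in both directions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1} for $c\ne0$]
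The ``if'' part is clear at any central charge, since $N$ is the top of $L_\vp(N)$. Conversely, choose a wide top $N$ by Lemma \ref{lem-wide}. By Lemmas \ref{lem-heis} and \ref{lem-deep}, every nonzero finite-dimensional weight space of $V$ lies in $N$, in a line that is bounded on one side. By Proposition \ref{prop-bounded}, $N$ is a Harish-Chandra module, and it has a $\psi$-top for some $\psi$ with $\psi(\delta)\neq0$. The corresponding Levi subalgebra of $\lh_\vp$ is finite-dimensional.
\end{proof}

\subsection{Zero central charge}
Now let $c=0$ and $0<\m(\lambda)<\infty$. Fix $\vp$ with wide top $N$, and put $\fL=\fl_\vp\otimes\C[t^{\pm1}]$. Let $M$ be the sum of the $V_\mu$ with $\vp(\mu)=\vp(\lambda)$. Let $k\geq 0$ be the difference between the values of $\vp$ on $N$ and on $M$. We must prove that $N$ is a Harish-Chandra module.

\begin{lem}\label{lem-z}
If $M\ne N$, there is a bijective operator $z$ on $M$, of weight $k\delta$, that commutes with $\fL$.
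\end{lem}
\begin{proof}
Let $\tau$ be the automorphism of $\g\otimes\C[t^{\pm1}]$ that fixes $\fL$ pointwise and sends $x_{\alpha,n}$ to $x_{\alpha,n-\vp(\alpha)}$. The map $u\otimes v\mapsto\tau(u)\otimes v$ is a bijection of the module induced from $N$. The maximal submodule consists of the vectors whose images under the enveloping algebra have no component in $N$, so it is preserved. Let $z$ be the resulting map on $M$.
\end{proof}

Fix $p\ge1$. For $\alpha\in\D_\vp$ and $r\in\Z$, put $X_{\alpha,r}=\{x_{\alpha,n}\mid n\equiv r\bmod p\}$. We say that $\alpha+r\delta$ is \emph{$p$-free} if no nonzero vector of $V$ is killed by all of $X_{\alpha,r}$.

\begin{lem}\label{lem-free}
Every nonzero linear function on $\R Q_\vp$ is positive on some $p$-free root. The set $\supp V+p\Z\delta$ is invariant under the group generated by the $p$-free roots.
\end{lem}
\begin{proof}
Any product of five operators from $\ad X_{\alpha,r}$ vanishes on $\gh$. Hence the vectors killed by all sufficiently long products of elements of $X_{\alpha,r}$ form a submodule. If $\alpha+r\delta$ is not $p$-free, this submodule is $V$.

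Take a nonzero weight vector $v\in N$. By (P), the space $N$ is spanned by vectors $uv$, where $u$ is a product of letters of $\lh_\vp$ with boundedly many factors from the non-free sets $X_{\alpha,r}$. So a linear function on $\R Q_\vp$ that is nonpositive on all $p$-free roots is bounded above on $\supp N$. Since $N$ is wide, it is zero.

It follows that the monoid generated by the $p$-free roots in $Q_\vp\oplus(\Z/p\Z)\delta$ is a group. The set $\supp V+p\Z\delta$ is stable under this monoid by definition.
\end{proof}

\begin{lem}\label{lem-noZ}
Each of the following conditions implies that $\D_\vp$ has no $\Z$-component.
\begin{enumerate}
\item[(a)] There is a bijective operator $z$ on $M$, of weight $p\delta$ with $p>0$, that commutes with $\fL$.
\item[(b)] There is an even $\alpha\in\D_\vp$ such that all $x_{\pm\alpha,n}$ are injective on $V$.
\end{enumerate}
\end{lem}
\begin{proof}
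In case (b) put $p=1$. Suppose that there is a $\Z$-component. By Lemma \ref{lem-free}, there is a $p$-free root $\beta+r\delta$ of charge $1$, and there is a vector $w\ne0$ whose weight lies in $\lambda-\beta-r\delta+p\Z\delta$. Put $l=\m(\lambda)$ and take any $y_0,\dots,y_l\in X_{\beta,r}$. These elements anticommute and square to zero.

We choose injective operators $u_i$, commuting with $X_{\beta,r}$, such that all $u_iy_iw$ lie in one weight space of dimension $l$. In case (a), take powers of $z$. In case (b), $\m$ is constant on $\lambda+\Z\alpha+\Z\delta$. Choose the sign of $\alpha$ so that $\alpha+\beta\notin\D$, and take suitable monomials in $x_{\alpha,0},x_{\alpha,1}$ of a common length.

There is a linear relation $\sum c_iu_iy_iw=0$ with some $c_j\ne0$. Multiplying it by $\prod_{i\ne j}y_i$ gives $y_0\cdots y_lw=0$. This holds for all choices of the $y_i$, which contradicts $p$-freeness.
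\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1} for $c=0$]
If $\D_\vp=\emptyset$, then $\fL$ is abelian, and the weight spaces of $N$ have dimension at most one by Schur's lemma. Two cases remain.

\smallskip\noindent
\emph{Case 1: $\D_\vp$ contains a non-isotropic root.}
By Lemma \ref{lem-free} with $p=1$, the set of zero lines of $V$ is invariant under a subgroup of finite index in $Q_\vp$. By \eqref{eq-mono}, for each $\alpha\in\D'\cap\D_\vp$, a zero line begins a ray of zero lines in the direction $\alpha$ or $-\alpha$. Hence this set is $Q'_\vp$-invariant, and all lines through $\lambda+Q'_\vp$ are nonzero.

If one of these lines is not full, then $V[\lambda]$ is a half-line by Lemma \ref{lem-half}. Lemma \ref{lem-z} then gives $M=N$, and Proposition \ref{prop-bounded} applies.

Suppose that all these lines are full. By Lemma \ref{lem-inj}, $x_{\alpha,n}$ is injective for every non-isotropic $\alpha\in\D_\vp$ and every $n$. So $\m$ is constant on the cosets of $Q'_\vp+\Z\delta$. By Lemma \ref{lem-noZ}(b), there is no $\Z$-component. Suppose that $\m$ is finite on a coset $B$, and let $\beta$ be an isotropic root of a $\Z_2$-component. Applying \eqref{eq-odd} at a point of $B+\beta$ where $\kappa_\beta\neq0$ shows that $\m$ is finite on $B+\beta$. Thus
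\[
M'=\bigoplus_{\gamma\in Q_\vp}V[\lambda+\gamma]
\]
is a Harish-Chandra $\lh_\vp$-module. If $M=N$, then $M'=N$ and we are done.

Otherwise, by Lemma \ref{lem-z}, the lines of $M'$ are free $\C[z^{\pm1}]$-modules of finite rank. Let $\n_j\subset\g$ be the subspace of $\vp$-degree $j$. Since $M'$ generates $V$, the PBW theorem shows that, for some positive $j_1,\dots,j_s$ with sum $k$, the action map
\[
T=\n_{j_1}[t_1^{\pm1}]\otimes\dots\otimes\n_{j_s}[t_s^{\pm1}]\otimes M'\longrightarrow N
\]
is nonzero. It is a homomorphism of $\lh_\vp$-modules, so it is surjective.

The $\h$-weight spaces of $T$ are free of finite rank over $\C[t_1^{\pm1},\dots,t_s^{\pm1},z^{\pm1}]$, and $\fL$ acts linearly over this ring. Hence the weight zero subalgebra $U(\fL)_0$ acts on each of them through an algebra satisfying a polynomial identity. The same is then true of its action on each $N_\mu$. This action is irreducible, and its commutant is $\C$ because $N_\mu$ has at most countable dimension. By Kaplansky's theorem, $\dim N_\mu<\infty$.

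\smallskip\noindent
\emph{Case 2: $\D_\vp\ne\emptyset$ consists of isotropic roots.}
All components are of type $\gl(1,1)$. By Lemmas \ref{lem-z} and \ref{lem-noZ}(a), $M=N$. Fix $\beta\in\D_\vp$. By Lemma \ref{lem-free}, both $\beta$ and $-\beta$ are $1$-free. Put $h=[x_\beta,x_{-\beta}]$. The elements $h_n$ are central in $\fL$, so each acts on $N$ bijectively or as zero. By Lemma \ref{lem-noZ}(a), $h_nN=0$ for $n\ne0$.

Suppose that also $h_0N=0$. Choose $x=x_{\beta,n}$ and a weight vector $v\in N$ with $xv\ne0$, and then $u\in U(\lh_\vp)$ with $uxv=v$. In $(ux)^j$, move the $j$ displayed copies of $x$ to the right. On $N$, the only nonzero commutators that arise are those with $d$ and with $\h\otimes\C[t^{\pm1}]$. So every resulting term ends in $x_{\beta,n_1}\cdots x_{\beta,n_j}$ with $\sum|n_i|\le Dj$, where $D$ does not depend on $j$. For large $j$, two of the $n_i$ coincide and the term vanishes. Hence $v=(ux)^jv=0$, a contradiction.

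So $h_0$ acts by a nonzero scalar, and after rescaling $x_\beta$ the operators $x_{\beta,n}$, $x_{-\beta,-n}$ are standard generators of a Clifford algebra. Let $v\in V_\lambda$ be a common eigenvector of the idempotents $x_{\beta,n}x_{-\beta,-n}$. Put $A=\{n\mid x_{\beta,n}v=0\}$, so that $x_{-\beta,-n}v=0$ for $n\notin A$. The Clifford module generated by $v$ has a basis indexed by the subsets of $\Z$ that differ from $A$ by a finite set.

If $A$ had infinitely many boundary points, there would be infinitely many ways to move one element of $A$ up by $1$ and another down by $1$. This would give infinitely many independent vectors in $V_\lambda$. Also, $A$ is neither finite nor cofinite, since $\pm\beta$ are $1$-free. So $A$ differs from a half-line by a finite set. By symmetry we may assume that $x_{\pm\beta,n}v=0$ for $n\gg0$.

The vectors with this property form an $\lh_\vp$-submodule, so every vector of $N$ has it. Hence $N$ is a direct sum of graded shifts of the fermionic Fock module, whose nonzero lines are half-lines bounded above. A summand that meets $V_{\lambda+n\delta}$ for some $n\ge0$ also meets $V_\lambda$, so there are only finitely many such summands. Thus $V[\lambda]$ is bounded above, and Proposition \ref{prop-bounded} completes the proof.
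\end{proof}

\section{Induced modules for $U_q(\gh)$}

\subsection{The quantum affine superalgebra}
Let $\K$ be a field of characteristic zero. Fix a homomorphism $x\mapsto q^x$ from the additive group generated by the numbers $(\alpha|\beta)$, $\alpha,\beta\in\D$, to $\K^\times$. We say that \emph{$q$ is not a root of unity} if $q^{(\alpha|\alpha)}$ is not a root of unity for any non-isotropic $\alpha$, and we assume this from now on. Outside $D(2,1;a)$ this is the usual condition on a single parameter. It implies that
\begin{equation}\label{eq-generic}
q^{2(\alpha|\beta)}\ne1\quad\text{whenever }\alpha,\beta\in\D\text{ and }(\alpha|\beta)\ne0 .
\end{equation}
Indeed, $2(\alpha|\beta)$ is then a nonzero integral multiple of $(\gamma|\gamma)$ for a root $\gamma\in\{\alpha,\beta,\alpha\pm\beta\}$.

Let $\Pi=\{\alpha_i\}$ be a base of $\hD$, and put $\chi(\mu,\nu)=(-1)^{|\mu||\nu|}q^{(\mu|\nu)}$. The $\hQ$-graded superalgebra $U=U_q(\gh)$ is generated by $E_i,F_i$ and commuting invertible elements $K_i$, subject to
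\[
K_iE_jK_i^{-1}=q^{(\alpha_i|\alpha_j)}E_j,\quad K_iF_jK_i^{-1}=q^{-(\alpha_i|\alpha_j)}F_j,\quad [E_i,F_j]=\delta_{i,j}(K_i-K_i^{-1}),
\]
modulo the radicals of the Drinfeld pairing, as in \cite{Ya}. Thus the subalgebra $U^+$ generated by the $E_i$ is the Nichols algebra with diagonal braiding $\chi$. We adjoin the parity operator when convenient. We write $K_\beta$ for the monomial in the $K_i$ corresponding to $\beta\in\hQ$, and $q^c=K_\delta$.

A \emph{weight module} is a module graded by a $\hQ$-coset on whose homogeneous components the $K_i$ act by scalars. Submodules are understood to be graded, so the grading plays the role of $q^d$.

We use the following results.

\smallskip
\noindent\textbf{(Q1)} \cite[Section 6]{H2} If $\Pi'$ is obtained from $\Pi$ by an even or odd simple reflection, there is a weight-preserving isomorphism between the algebras attached to $\Pi$ and to $\Pi'$ that fixes every $K_\beta$.

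\smallskip
\noindent\textbf{(Q2)} \cite[Lemma 6 and Theorem 2]{Kh} The algebra $U^+$ is generated by a totally ordered set of homogeneous elements, the hard super-letters, with finitely many of each weight. If $y>y'$ are two of them, of weights $\mu$ and $\nu$, then $yy'-\chi(\mu,\nu)y'y$ is a linear combination of products of hard super-letters smaller than $y$.

\smallskip
\noindent\textbf{(Q3)} \cite[Proposition 1]{H1} The weights of the hard super-letters belong to the root system of the Nichols algebra. This subset of $\hQ$ is contained in $\Z_{\ge0}\Pi\cup\Z_{\le0}\Pi$, meets $\R\alpha_i$ only in $\pm\alpha_i$, and does not change under simple reflections of $\Pi$.

\smallskip
The reflections in \cite{H1, H2} are defined in terms of $\chi$, and they agree with the even and odd reflections of $\hD$. For non-isotropic $\alpha_i$, this is because $\chi(\alpha_i,\alpha_i)$ is not a root of unity and $q^{2(\alpha_i|\alpha_j)}=\chi(\alpha_i,\alpha_i)^{\alpha_j(\alpha_i^\vee)}$. For isotropic $\alpha_i$, it follows from $\chi(\alpha_i,\alpha_i)=-1$ and \eqref{eq-generic}.

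\subsection{The basic properties in the quantum case}

\begin{prop}\label{prop-quantum}
Properties {\rm(P)}, {\rm(R1)} and {\rm(R2)} hold for $U_q(\gh)$ and its irreducible weight modules. In {\rm(R1)}, the equality $\mu(\beta^\vee)=i$ means that $K_\beta^2$ acts in weight $\mu$ by $\chi(\beta,\beta)^i$.
\end{prop}
\begin{proof}
The hyperplanes of the real roots cut the affine space $\{\psi:\hQ\to\R\mid\psi(\delta)=1\}$ into alcoves. The functions positive on $\Pi$ form an alcove, and a simple reflection crosses the corresponding wall. So every alcove comes from a base obtained from $\Pi$ by reflections.

(P) Take as letters the hard super-letters of $U^+$ and their counterparts in $U^-$. Let $\gamma\notin\Z\delta$ be the weight of a letter. By (Q3), the hyperplane of $\gamma$ meets no open alcove. It is therefore a wall, and $\pm\gamma$ is a simple root of some base. So all letters have weights in $\hD$.

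Order the multisets of letters of $U^+$ of a given weight lexicographically, comparing multiplicities from the largest letter down. By (Q2), transposing two adjacent letters multiplies a product by a nonzero scalar, modulo products with smaller multisets. The same holds in $U^-$. A letter of $U^+$ and a letter of $U^-$ supercommute modulo terms of smaller total degree in the $E_i,F_i$. Now (P) follows by induction, first on this degree and then on the pair of multisets.

(R1) Let $\beta\in\D'+\Z\delta$. One of $\pm\beta$ belongs to some base. By (Q1) and symmetry, we may assume that $\beta=\alpha_i$, and we take $e_\beta=E_i$, $f_\beta=F_i$. The defining relations and the $q$-Serre relations show that, for each generator $y$, there is $r$ with $E_i^{k+r}y\in UE_i^k$ for all $k$. So the vectors on which $E_i$ is nilpotent form a submodule, and similarly for $F_i$.

Put $\rho=\chi(\beta,\beta)$, which is not a root of unity. If $\beta$ is odd, multiply $F_i$ and $K_i^{\pm1}$ by the parity operator. In both parities, up to a sign in $f$, we get operators with
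\[
ef-fe=K-L,\qquad KeK^{-1}=\rho e,\qquad LeL^{-1}=\rho^{-1}e,\qquad KL^{-1}=K_\beta^2 .
\]
These are relations of quantum $\gl_2$. If $ev=0$, then
\[
ef^jv=(1+\rho+\dots+\rho^{j-1})\,f^{j-1}(\rho^{1-j}K-L)v .
\]
This formula and the complete reducibility of finite-dimensional weight modules give the remaining assertions.

(R2) We may again assume that $\beta=\alpha_i$. Then $\kappa_\beta$ is the eigenvalue of $K_\beta-K_\beta^{-1}$, and the assertion follows from \eqref{eq-generic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2} for $U_q(\gh)$]
By Proposition \ref{prop-quantum}, the arguments of Subsections \ref{ss-conv} and \ref{ss-lines} apply word for word.
\end{proof}

\subsection{Quantum generalized imaginary Verma modules}\label{ss-drinfeld}
Let $\g$ and $q$ be as in Theorem \ref{thm-3}. For each base $\Sigma=\{\alpha_i\mid i\in I\}$ of $\D$, the algebra $U$ is generated by its Cartan part and the Drinfeld generators $X^\pm_{i,n}$, $H_{i,r}$, of weights $\pm\alpha_i+n\delta$ and $r\delta$. This follows from \cite{Be}, \cite[Section 8]{Ya} and (Q1). We use the normalization of \cite[Section 4.1]{BCFK}, with $A_{i,j}=(\alpha_i|\alpha_j)$. On $V$ we have
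\begin{gather*}
[H_{i,r},H_{j,s}]=\delta_{r,-s}\frac{[rA_{i,j}]}{r}\,\frac{C^r-C^{-r}}{q-q^{-1}},\qquad [H_{i,r},X^\pm_{j,n}]=c^\pm_{i,j,r}X^\pm_{j,n+r},\\
[X^+_{i,r},X^-_{j,s}]=\delta_{i,j}\frac{C^rK^+_{i,r+s}-C^sK^-_{i,r+s}}{q-q^{-1}},\qquad [X^\pm_{i,r},X^\pm_{i,s}]=0\ \text{ if }A_{i,i}=0 .
\end{gather*}
The scalar $c^\pm_{i,j,r}$ is a multiple of $[rA_{i,j}]$ and does not depend on $n$. Moreover $K^\pm_{i,0}=K_i^{\pm1}$. For $r>0$ we have $K^\pm_{i,\mp r}=0$, and $K^\pm_{i,\pm r}$ is $K_i^{\pm1}$ times a polynomial in the $H_{i,\pm s}$, $s>0$.

For $J\subseteq I$, let $\cL_q$ be generated by the Cartan part, all $H_{i,r}$, and the $X^\pm_{j,n}$ with $j\in J$. Let $\cP_q$ be generated by $\cL_q$ and all $X^+_{i,n}$. On an inducing module, the $X^+_{i,n}$ with $i\notin J$ act as zero. For $J=\emptyset$ this is the induction considered in \cite{BCFK}.

Suppose that $V$ has a $\vp$-top $N$. Choose $\Sigma$ with $\vp(\Sigma)\ge0$, and put $J=\{i\mid\vp(\alpha_i)=0\}$. The relations allow us to move all $X^-$ to the left and all $X^+$ to the right. Hence $N=\cL_qv$ for every nonzero weight vector $v\in N$. So $N$ is an irreducible $\cL_q$-module, and $V$ is the unique irreducible quotient of $U\otimes_{\cP_q}N$.

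\begin{proof}[Proof of Theorem \ref{thm-3}]
The ``if'' part is clear. Let $0<\m(\lambda)<\infty$, and choose $\vp$ with wide top $N$. We must show that $N$ is a Harish-Chandra module.

Suppose that $C$ is not a root of unity. The matrices $([rA_{i,j}])$ are invertible, since they specialize to $rA$ at $q=1$. So the $H_{i,r}$ generate a Weyl algebra $\cH$, as in Subsection \ref{ss-nonzero}. Lemma \ref{lem-heis}(1) holds over $\K$ by extension of scalars. The proof of Lemma \ref{lem-heis}(2) applies with the $X^\pm_{i,n}$ in place of the $x_{\alpha,n}$.

Lemma \ref{lem-deep} also holds. For non-isotropic $\gamma$, the eigenvalues of $K^2_{\gamma+n\delta}=C^{2n}K_\gamma^2$ on $w$ are distinct, and (R1) applies as before. For isotropic $\gamma$, choose a base of $\D$ containing $\gamma$, say $\gamma=\alpha_o$, and use $X^\pm_{o,n}$ in place of $x_{\pm\gamma,n}$. Since $A_{o,o}=0$, the $K^\pm_{o,r}$ commute with each other and with all $X^\pm_{o,n}$. The determinant in \eqref{eq-det} becomes
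\[
(q-q^{-1})^{-j}\det\big(C^{n+i}K^+_{o,i-l}-C^{-n-l}K^-_{o,i-l}\big)_{i,l=1}^j .
\]
This is a Laurent polynomial in $C^n$. Its leading coefficient is a triangular determinant, equal to a nonzero multiple of $K_o^j$. So it kills $w$ for only finitely many $n$.

By these two lemmas, $V[\lambda]$ lies in $N$ and is bounded on one side. Proposition \ref{prop-bounded} now gives the result.

Finally, let $\g$ be a Lie algebra and $C=1$. Suppose that $\lambda\notin\supp N$. By Lemma \ref{lem-adm}, there is a real root $\beta$ with $\vp(\beta)>0$ and $V_{\lambda+\beta}\ne0$. The operator $e_\beta$ is not injective, because $\vp$ is bounded above. If $\ell_\beta(\lambda)\ge0$, then $\m(\lambda+\beta)\le\m(\lambda)$. Otherwise $f_\beta$ is also locally nilpotent, and $\m(\lambda-\ell_\beta(\lambda)\beta)=\m(\lambda)$. Either way we find a nonzero finite-dimensional weight space with a larger value of $\vp$. So we may assume that $\lambda\in\supp N$.

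If $\D_\vp=\emptyset$, then $N$ is an irreducible graded module over a commutative algebra, and all its nonzero weight spaces have the same dimension. Let $\D_\vp\ne\emptyset$. If some line of $N$ is not full, then Lemmas \ref{lem-nonzero} and \ref{lem-half} and Proposition \ref{prop-bounded} apply. If all lines of $N$ are full, then Lemma \ref{lem-inj} shows that $e_\beta$ is injective for every real $\beta\in\hD_\vp$. In that case $\m$ is constant on $\Lambda_N$, and hence finite.
\end{proof}

\end{document}
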